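\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Random walks in general domains]
{Green function for an asymptotically stable random walk in a general domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk on $\Z^d$ attracted to a stable law of index $\alpha<2$
whose spectral measure has full support. The walk is killed on leaving a set of
general macroscopic shape and arbitrary microscopic boundary. We prove a local
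limit theorem which holds up to the boundary in both variables and needs neither
a local assumption nor a rate of convergence. Under the local upper bound known
from the half space we then find the exact asymptotics of the Green function.
The results cover Lipschitz domains and cones. For a continuous positive spectral
density they also cover cusps, where the asymptotics of the Green function are
universal if and only if at least one of its two arguments tends to an accessible
point.
\end{abstract}

\keywords{Random walk, exit time, Green function, cone, local limit theorem, Martin boundary}
\subjclass{Primary 60G50; Secondary 60G52, 60J45, 60J50, 60F17}
\maketitle

\section{Introduction, main results and discussion}

\subsection{Notation and assumptions}
Let $S(n)=X(1)+\dots+X(n)$ be a random walk on $\Z^d$, $d\ge1$, with steps
distributed as $X$, and write $p(z)=\pr(X=z)$. Given $D\subset\Z^d$, we kill the
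walk started at $x$ at the time
\[
\tau_x:=\min\{n\ge0: x+S(n)\notin D\}.
\]
We are interested in
\[
p_n(x,y):=\pr(x+S(n)=y,\ \tau_x>n)
\quad\text{and}\quad
G(x,y):=\sum_{n\ge0}p_n(x,y).
\]
A hat marks the corresponding objects for the walk $-S$, so that
$\hat p_n(y,x)=p_n(x,y)$.

For asymptotically stable walks in a half space, Denisov and Wachtel \cite{DW24}
found the asymptotics of $p_n$ and $G$ near the boundary and proposed an extension
to cones. Their proofs rest on the ladder structure of one coordinate, which other
domains do not have. We treat general domains, and show that the details of the
walk and of the boundary enter the asymptotics only through two survival
probabilities.

Throughout we assume that
\begin{equation}\label{eq:attr}
S(n)/c_n\stackrel{d}{\to}Z(1),
\end{equation}
where $Z$ is a strictly stable process of index $\alpha\in(0,2)$ whose spectral
measure $\sigma$ has full support on the unit sphere. The measure $\sigma$ may be
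asymmetric or singular. We also assume that $X$ is not supported by a coset of a
proper subgroup of $\Z^d$. The function $\phi(r):=\pr(|X|>r)$ is regularly varying
of index $-\alpha$, and we take for $c_n$ any sequence with $n\phi(c_n)\to1$.
Then $n\pr(X/c_n\in\cdot)$ converges, away from the origin, to the L\'evy measure
$\nu$ of $Z$. The functional limit theorem holds, and so does the local one
\cite{Rv}: if $f_t$ is the density of $Z(t)$, then
\begin{equation}\label{eq:llt}
\sup_z\big|c_n^d\,\pr(S(n)=z)-f_1(z/c_n)\big|\to0 .
\end{equation}
Since $\nu$ has full support, $f_1$ is everywhere positive.

Let $B(a,r)$ be the open ball with centre $a$ and radius $r$. A non-empty open set
$U\subset\R^d$ is called \emph{regular} if
\[
\limsup_{r\to0}r^{-d}\,|B(\zeta,r)\setminus\overline U|>0
\quad\text{for every }\zeta\in\partial U .
\]
It is \emph{thick} at $\xi\in\overline U$ if, for some $b>0$ and all $r\le1$, the set
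$U\cap B(\xi,r)$ contains a ball of radius $br$. Every open set is thick at its
interior points, and every open cone at its vertex. Lipschitz domains are regular
and thick everywhere. A point $\xi\in\overline U$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $U$ is thick at $\xi$, or
\item[(ii)] $\sigma$ has a continuous and strictly positive density.
\end{itemize}
Let $T_\zeta$ be the exit time of $\zeta+Z$ from $U$, let $q_t(\zeta,\zeta')$ be the
transition density of the killed process, and put $\cG_U:=\int_0^\infty q_t\,dt$.

The set $D=D_n$ may depend on $n$, and $n$ may tend to infinity along any
subsequence. We write $D_n/c_n\to U$ if, for every compact set $A$ and all large $n$,
\[
c_nA\cap\Z^d\subset D_n\ \text{ when }A\subset U,\qquad
c_nA\cap D_n=\emptyset\ \text{ when }A\cap\overline U=\emptyset .
\]
Thus $D_n$ is arbitrary in a layer of width $o(c_n)$ around $c_n\partial U$. Our
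main results concern the following situation:
\begin{equation}\label{eq:set}
\begin{gathered}
U\text{ is regular},\quad D_n/c_n\to U,\quad x_n,y_n\in D_n,\\
x_n/c_n\to\xi,\quad y_n/c_n\to\eta,\quad \xi\text{ and }\eta\text{ are admissible}.
\end{gathered}
\end{equation}
The distances from $x_n$ and $y_n$ to the complement of $D_n$ are not restricted.

\subsection{Main results}
We begin with a local limit theorem. It covers normal and small deviations at once,
and it holds for every walk described above.

\begin{theorem}\label{thm:local}
Assume \eqref{eq:set} and let $N/n\to t>0$. Then the limit
\[
\Psi_t(\xi,\eta):=\lim_{U\times U\ni(\zeta,\zeta')\to(\xi,\eta)}
\frac{q_t(\zeta,\zeta')}{\pr(T_\zeta>1)\pr(\hat T_{\zeta'}>1)}
\]
exists in $(0,\infty)$, and
\[
p_N(x_n,y_n)\sim\pr(\tau_{x_n}>n)\,\pr(\hat\tau_{y_n}>n)\,\frac{\Psi_t(\xi,\eta)}{c_n^d}.
\]
\end{theorem}

To sum over $N$ we have to control large deviations. Williamson's example \cite{W}
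shows that this requires a local assumption even when there is no killing. We use
the one from \cite{DW24}:
\begin{equation}\label{eq:U}
p(z)\le Cg(|z|)\quad\text{for }z\ne0,\qquad\text{where }g(r):=\phi(r)r^{-d}.
\end{equation}
No lower bound for $p$ is imposed.

\begin{theorem}\label{thm:ld}
If \eqref{eq:U} holds, then there is a constant $C$ such that for every
$D\subset\Z^d$, all distinct $x,y\in D$ and all $1\le N\le1/\phi(|x-y|)$,
\[
\sum_{k\le N}p_k(x,y)\le Cg(|x-y|)\,\e[\tau_x\wedge N]\,\e[\hat\tau_y\wedge N].
\]
\end{theorem}

For $\xi\in\overline U$ let $u(\zeta)$ be the mean exit time of $\zeta+Z$ from
$U\cap B(\xi,1)$, and put
\[
I_r(h):=\int_{|\zeta|\ge r}h(\xi+\zeta)\,\nu(d\zeta),\qquad r\ge0 .
\]
Following \cite{BKK}, we call $\xi$ \emph{accessible} for $Z$ if $I_0(u)=\infty$.
Thick points are accessible: on the middle half of a ball of radius $br$ inside $U$
we have $u\ge cr^\alpha$, and so each scale contributes a constant to $I_0(u)$. The
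tip of a polynomial cusp is not accessible for the isotropic process \cite{BKK}.
We can now state the main result.

\begin{theorem}\label{thm:green}
Assume $\alpha<d$, \eqref{eq:set} with $\xi\ne\eta$, and \eqref{eq:U}.
\begin{enumerate}
\item If $\xi$ is accessible for $Z$ or $\eta$ is accessible for $-Z$, then the limit
\[
\Phi_U(\xi,\eta):=\lim_{U\times U\ni(\zeta,\zeta')\to(\xi,\eta)}
\frac{\cG_U(\zeta,\zeta')}{\pr(T_\zeta>1)\pr(\hat T_{\zeta'}>1)}
\]
exists in $(0,\infty)$, and
\begin{equation}\label{eq:main}
G(x_n,y_n)\sim\pr(\tau_{x_n}>n)\,\pr(\hat\tau_{y_n}>n)\,\frac{n}{c_n^d}\,\Phi_U(\xi,\eta).
\end{equation}
\item Otherwise \eqref{eq:main} does not hold with any constant which depends only
on $Z,U,\xi,\eta$. More precisely, for every $M$ there are a walk with the same limit
$Z$, sets $D_n$ and points $x_n,y_n$ which satisfy all the assumptions and for which,
along a subsequence,
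\[
G(x_n,y_n)\ge M\,\pr(\tau_{x_n}>n)\,\pr(\hat\tau_{y_n}>n)\,nc_n^{-d}.
\]
\end{enumerate}
\end{theorem}

In a Lipschitz domain this gives a single formula for all distant pairs of points.

\begin{corollary}\label{cor:lip}
Assume $\alpha<d$ and \eqref{eq:U}. Let $U$ be the region above the graph of a
Lipschitz function, for example a proper open convex cone, and let $D=U\cap\Z^d$.
Put $r=|x-y|$ and $n=\lfloor1/\phi(r)\rfloor$. Then, as $r\to\infty$,
\[
G(x,y)\sim\frac{n}{r^\alpha}\cdot\frac{\pr(\tau_x>n)}{\pr(T_x>r^\alpha)}\cdot
\frac{\pr(\hat\tau_y>n)}{\pr(\hat T_y>r^\alpha)}\cdot\cG_U(x,y)
\]
uniformly in $x,y\in D$ and in all $U$ with a given Lipschitz constant.
\end{corollary}

In a cone, the dependence on a starting point near the vertex is carried by a
harmonic function.

\begin{corollary}\label{cor:cone}
Let $K$ be a regular open cone with $0\in\partial K$, all of whose boundary points are
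admissible. Let $D=K\cap\Z^d$ and fix $x_0\in D$. There is a positive function $V$ on
$D$ such that $V(x)=\e[V(x+X);x+X\in D]$ and
\[
\pr(\tau_x>n)\sim V(x)\,\pr(\tau_{x_0}>n)\quad\text{for }|x|=o(c_n).
\]
The last probability is regularly varying, with an index which depends only on $Z$
and $K$. Assume in addition $\alpha<d$ and \eqref{eq:U}. If $x,y\in D$,
$|y|\to\infty$, $y/|y|\to\eta$, $|x|=o(|y|)$ and $n=\lfloor1/\phi(|y|)\rfloor$, then
\[
G(x,y)\sim V(x)\,\pr(\tau_{x_0}>n)\,\pr(\hat\tau_y>n)\,\frac{n}{|y|^d}\,\Phi_K(0,\eta).
\]
In particular $G(x,y)/G(x_0,y)\to V(x)$ as $|y|\to\infty$ in any manner, so the
Martin boundary is a single point.
\end{corollary}

\begin{remark}
In a half space, for $x_1,y_1=o(c_n)$, the product of the two probabilities in
\eqref{eq:main} is asymptotically $C/n$ times the product of the two ladder renewal
functions, and \eqref{eq:main} becomes the formula of \cite[Theorem 5]{DW24}. For
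infinite variance, the closest work we know outside half spaces is that of Cygan,
Denisov, Palmowski and Wachtel \cite{CDPW}. They obtain the harmonic function, the tail
of $\tau_x$ and a functional limit theorem in circular cones, for steps whose density
approaches the isotropic stable one at a polynomial rate. They do not consider local
probabilities or the Green function. For finite variance, under additional moment
assumptions, these two were studied in cones in \cite{DW15,RT,DRTW}.
\end{remark}

\begin{remark}
Much more is known for stable processes whose L\'evy density is comparable to
$|z|^{-d-\alpha}$. The factorisation of the heat kernel, up to constants, is due to
Bogdan, Grzywny and Ryznar \cite{BGR}; for the asymmetric case see \cite{L}. Yaglom
limits in cones were found in \cite{BPW,L}, and in \cite{ABGLW} for unimodal L\'evy
processes. Boundary limits in arbitrary open sets were obtained in \cite{BKK,JK}. We use
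the theorem of \cite{JK} for points admissible by (ii). For thick points our proofs
do not rely on any of these results.
\end{remark}

\begin{remark}
In a half space, \cite{DW24} allows non-lattice walks and spectral measures without
full support. We do not cover these cases, nor the case $\alpha=2$.
\end{remark}

Our walks need not satisfy a boundary Harnack inequality, and no rate in
\eqref{eq:attr} is available. The difficulty is therefore that the error $o(1)$ in the
invariance principle can be far larger than the probability of surviving at all. We
stop the walk when it leaves a ball of radius $\delta c_n$. The probability of getting
that far is bounded by a multiple of the mean exit time, whatever the set and the
starting point. After this stopping, the error $o(1)$ becomes a \emph{relative} error,
and boundary limits for $Z$ pass to the walk (Proposition~\ref{prop:transfer}). At thick
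points we prove these limits by reduction of oscillation, in the manner of
\cite{B,BKK,RS}. The missing lower bound for the jumps is replaced by smoothing inside
a ball before the jump is made.

\section{Preliminary bounds and limit theorems}

The constants $C,c>0$ may depend on the walk and on parameters fixed in the context,
but never on $D$. Sums and extrema over a ball are taken over its lattice points. Put
$\cP F(x)=\e F(x+X)$, and let $G_E$ be the Green function of the walk killed outside
$E$. For finite $E$, bounded $F$ and $x\in E$,
\begin{equation}\label{eq:rep}
F(x)=\sum_{y\in E}G_E(x,y)\Big((F-\cP F)(y)+\sum_{z\notin E}p(z-y)F(z)\Big).
\end{equation}
Let $\theta_x=\theta_x(a,r)$ be the exit time of $x+S$ from $B=B(a,r)$, and put
\[
w_{a,r}(x):=\e[\tau_x\wedge\theta_x]=\sum_yG_{D\cap B}(x,y).
\]
This function vanishes outside $D\cap B$, and $w_{a,r}-\cP w_{a,r}=1$ on $D\cap B$. For
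$x\in B$ and $z\notin B$,
\begin{equation}\label{eq:exit}
\pr(x+S(\theta_x)=z,\ \theta_x\le\tau_x)=\sum_yG_{D\cap B}(x,y)\,p(z-y).
\end{equation}

\begin{lemma}\label{lem:exit}
We have $w_{a,r}\le C/\phi(r)$. For $x\in B(a,r/2)$, $N\ge1$ and $s\ge2r$,
\begin{gather}
\pr(\theta_x\le\tau_x)\le C\phi(r)w_{a,r}(x),\qquad
\pr(\theta_x\le N)\le CN\phi(r),\label{eq:dynkin}\\
\pr\big(\theta_x\le\tau_x,\ |x+S(\theta_x)-a|\ge s\big)\le C\phi(s)w_{a,r}(x),\label{eq:far}\\
\pr(\tau_x>N)\le\big(N^{-1}+C\phi(r)\big)w_{a,r}(x).\label{eq:surv}
\end{gather}
Moreover, for all $x,y$ and all integers $0\le k\le N/3$,
\begin{equation}\label{eq:three}
p_N(x,y)\le Cc_N^{-d}\,\pr(\tau_x>k)\,\pr(\hat\tau_y>k).
\end{equation}
\end{lemma}

\begin{proof}
Each step leaves the ball with probability at least $\phi(2r)$, which gives the first
bound. For $r\le1$ the bounds \eqref{eq:dynkin} are trivial. Since \eqref{eq:attr} holds
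without centring, for $r\ge1$ we have
\[
|\e[X;|X|\le r]|\le Cr\phi(r),\qquad \e[|X|^2;|X|\le r]\le Cr^2\phi(r).
\]
Take a smooth $f:\R^d\to[0,1]$ which is $0$ on $B(0,1/2)$ and $1$ outside $B(0,1)$, and
put $F(y)=f((y-a)/r)$. By Taylor's formula, $|\cP F-F|\le C\phi(r)$. Optional stopping at
$\tau_x\wedge\theta_x$ and at $N\wedge\theta_x$ gives \eqref{eq:dynkin}. The bound
\eqref{eq:far} follows from \eqref{eq:exit}, and \eqref{eq:surv} from Markov's inequality
and \eqref{eq:dynkin}. For \eqref{eq:three}, reverse the last $k$ steps and apply
\eqref{eq:llt} to the middle $N-2k$ steps, as in \cite{DW15,DW24}.
\end{proof}

Put $P_tF(\zeta)=\e[F(\zeta+Z(t));T_\zeta>t]$. Let $C_0(U)$ be the space of continuous
functions on $\R^d$ which vanish outside $U$ and at infinity.

\begin{lemma}\label{lem:conv}
Let $U$ be regular, $D_n/c_n\to U$ and $N/n\to t>0$. Let $z_n/c_n\to\zeta$ and
$z_n'/c_n\to\zeta'$ for lattice points $z_n,z_n'$ and arbitrary $\zeta,\zeta'\in\R^d$.
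Then, for bounded continuous $F$,
\begin{gather}
\e\big[F\big((z_n+S(N))/c_n\big);\tau_{z_n}>N\big]\to P_tF(\zeta),\label{eq:ca}\\
n^{-1}w_{\xi c_n,c_n}(z_n)\to u(\zeta),\label{eq:cb}\\
c_n^d\,p_N(z_n,z_n')\to q_t(\zeta,\zeta').\label{eq:cc}
\end{gather}
The limits are jointly continuous and vanish when a space variable is outside $U$, and
the convergence is locally uniform. Moreover, $q_t>0$ on $U\times U$.
\end{lemma}

\begin{proof}
By regularity, the positivity of $f_1$ and the zero--one law, $Z$ started on $\partial U$
enters $\R^d\setminus\overline U$ immediately. Hence $\zeta+Z$ visits this open set at
times arbitrarily close to $T_\zeta$. By quasi-left-continuity, for $s<T_\zeta$ the path
on $[0,s]$ stays in a compact subset of $U$. In a Skorokhod representation of the
functional limit theorem we therefore have $\tau_{z_n}/n\to T_\zeta$ almost surely. The
same holds for exit times from balls. Lebesgue's density theorem gives $|\partial U|=0$,
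so $\pr(T_\zeta=t)=0$. This proves \eqref{eq:ca}. It also proves \eqref{eq:cb}, because
$\theta(\xi c_n,c_n)/n$ has uniformly exponential tails.

If $\zeta$ or $\zeta'$ is outside $U$, the left side of \eqref{eq:cc} tends to zero by
\eqref{eq:three} and \eqref{eq:ca}. Let $\zeta'\in U$ and $k=\lfloor\gamma n\rfloor$ with
$\gamma<t/2$. Since $\sum_zp_k(z,z_n')=\pr(\hat\tau_{z_n'}>k)$,
\[
0\le\sum_zp_{N-k}(z_n,z)\,\pr(S(k)=z_n'-z)-p_N(z_n,z_n')
\le Cc_n^{-d}\,\pr(\hat\tau_{z_n'}\le k).
\]
By \eqref{eq:llt} and \eqref{eq:ca}, the sum multiplied by $c_n^d$ converges to
$P_{t-\gamma}[f_\gamma(\zeta'-\cdot)](\zeta)$. By \eqref{eq:dynkin}, the last probability is
$O(\gamma)$. Letting $\gamma\to0$ we see that the left side of \eqref{eq:cc} has a limit
which depends only on $t,\zeta,\zeta'$. Convergence along all sequences implies that the
limits are continuous and the convergence is locally uniform. Comparison with
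\eqref{eq:ca} identifies the last limit as $q_t$.

Splitting the path at time $s/2$ gives, for $\zeta\in U$,
\[
q_s(\zeta,\zeta)\ge s^{-d/\alpha}\big(f_1(0)-C\pr(T_\zeta\le s)-C\pr(\hat T_\zeta\le s)\big),
\]
which is positive for small $s$. By continuity and the semigroup property,
$q_s(\zeta,\zeta)>0$ for all $s$. Finally, with positive probability the process leaves a
small ball around $\zeta$ before time $t/2$ by a jump into any given neighbourhood of
$\zeta'\ne\zeta$. Hence $q_t(\zeta,\zeta')>0$.
\end{proof}

It follows that $P_t$ is a strongly continuous semigroup on $C_0(U)$. For $F\in C_0(U)$
the convergence in \eqref{eq:ca} is uniform over all starting points, by tightness of
$S(N)/c_n$.

\section{Reduction of oscillation at a thick point}

We say that $D$ is \emph{$b$-thick at $a$ on $[r,R]$} if, for every $\rho\in[r,R]$, the
ball $B(a,\rho)$ contains a ball of radius $b\rho$ all of whose lattice points lie in $D$.

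\begin{proposition}\label{prop:osc}
For all $b,\varepsilon\in(0,1)$ there exist $\delta\in(0,1)$ and $r_0$ with the following
property. Let $R'\ge R\ge r_0/\delta$, and let $D$ be $b$-thick at $a$ on $[\delta R,R']$.
\begin{enumerate}
\item[(a)] If $h=0$ outside $D$, $|h|\le1/\phi(R)$ everywhere and $|h-\cP h|\le1$ on
$D\cap B(a,R)$, then the oscillation of $h/w_{a,R}$ on $D\cap B(a,\delta R)$ is at most
$\varepsilon$.
\item[(b)] On $D\cap B(a,\delta R)$, the maximum of $w_{a,R}/w_{a,R'}$ is at most
$1+\varepsilon$ times its minimum.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\rho_j=(b/2)^jR'$, $B_j=B(a,\rho_j)$, $\phi_j=\phi(\rho_j)$, $w_j=w_{a,\rho_j}$ and
$w=w_0$. We consider only those $j\ge0$ for which $\rho_j\ge\delta R$. All constants below
depend only on $b$ and on the walk. By thickness, $B_j\setminus B_{j+1}$ contains a ball
$Q_j^*$ of radius $b\rho_j/4$ whose lattice points lie in $D$. Let $Q_j$ be the concentric
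ball of half the radius. If $r_0$ is large, the full support of $\nu$ gives
\begin{equation}\label{eq:jump}
\pr(y+X\in Q_j)\ge c\phi_j,\qquad\pr(y-X\in Q_j)\ge c\phi_j,\qquad y\in B_{j+1},
\end{equation}
and \eqref{eq:cc}, applied to a ball, gives
\begin{equation}\label{eq:ball}
G_{Q_j^*}(x,y)\ge c\rho_j^{-d}\phi_j^{-1},\qquad x,y\in Q_j .
\end{equation}

\emph{Step 1: estimates for $w$.} Define
\[
s_j=\max_{B_j}w,\quad m_j=\min_{Q_j}w,\quad
\Lambda_j=1+\sum_{i<j}\phi_is_i,\quad\lambda_j=1+\sum_{i<j}\phi_im_i .
\]
Use \eqref{eq:rep} with $E=D\cap B_j$ and \eqref{eq:jump} for a lower bound. For an upper
bound, stop the walk on leaving $B_j$ and use \eqref{eq:dynkin} and \eqref{eq:far}. This
gives
\begin{equation}\label{eq:two}
w\ge c\,w_j\lambda_j\ \text{ on }B_j,\qquad w\le Cw_j\Lambda_j\ \text{ on }B_{j+1}.
\end{equation}
By \eqref{eq:ball}, $w_j\ge c/\phi_j$ on $Q_j$. Consequently,
\begin{equation}\label{eq:growth}
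\phi_jm_j\ge c\lambda_j,\qquad\lambda_{j+1}\ge(1+c)\lambda_j,\qquad m_{j+1}\ge cm_j .
\end{equation}
Next, \eqref{eq:rep} with $E=Q_j^*$, together with \eqref{eq:ball} and the second bound in
\eqref{eq:jump}, gives
\begin{equation}\label{eq:avg}
m_j\ge c\rho_j^{-d}\sum_{z\in B_{j+1}}w(z).
\end{equation}

We claim that $A:=\max_js_j/m_j\le C$. For $j=0,1$ we have $s_j\le C/\phi_0\le Cm_j$. Let
$j\ge1$, $x\in B_{j+1}$ and $N=\lceil\gamma/\phi_j\rceil$, where $\gamma$ is a small constant.
For large $r_0$ we have $N\phi_j\le2\gamma$. Stop the walk at
$N\wedge\tau_x\wedge\theta_x(a,\rho_j)$. By \eqref{eq:llt} and the second bound in
\eqref{eq:dynkin},
\[
w(x)\le N+Cc_N^{-d}\sum_{z\in B_j}w(z)+CN\sum_{i<j}\phi_is_i .
\]
Since $\Lambda_j\le A\lambda_j$, the bounds \eqref{eq:avg} and \eqref{eq:growth} yield
\[
s_{j+1}\le C_\gamma m_{j-1}+C\gamma A\lambda_j/\phi_j\le(C_\gamma'+C'\gamma A)\,m_{j+1},
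\]
where $C'$ does not depend on $\gamma$. The choice $\gamma=1/(2C')$ proves the claim. Hence
$\Lambda_j\asymp\lambda_j$. From \eqref{eq:two} and \eqref{eq:growth} we get, for $k\ge j$,
\begin{equation}\label{eq:sum}
w\asymp w_k\Lambda_k\ \text{ on }B_{k+1},\qquad
\frac{\Lambda_j}{\Lambda_k}\le C(1+c)^{j-k},\qquad
\frac{\phi_k}{\rho_k^d}\sum_{z\in B_k}w(z)\ge c\Lambda_k .
\end{equation}

\emph{Step 2: contraction.} Suppose that $h=0$ outside $D$ and that, for some $l\ge0$,
\begin{equation}\label{eq:hyp}
|h-\cP h|\le\Lambda_l\ \text{ on }D\cap B_l,\qquad|h|\le\Lambda_l/\phi_l\ \text{ everywhere}.
\end{equation}
By \eqref{eq:dynkin} and \eqref{eq:sum}, $|h|\le Cw_l\Lambda_l\le Cw$ on $B_{l+1}$. Fix $j>l$,
and let $\underline h$ and $\overline h$ be the minimum and the maximum of $h/w$ on
$D\cap B_j$. Let $F$ be either $h-\underline hw$ or $\overline hw-h$. Then $F\ge0$ on $B_j$, and
\[
|F-\cP F|(y)+\sum_{z\notin B_j}p(z-y)|F(z)|\le C\Lambda_j,\qquad y\in D\cap B_{j+1}.
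\]
Let $k>j$. We apply \eqref{eq:rep} first with $E=Q_k^*$ and then with $E=D\cap B_{k+1}$. In
view of \eqref{eq:jump} and \eqref{eq:ball},
\begin{gather*}
\min_{Q_k}F\ge c\rho_k^{-d}\sum_{z\in B_{k+1}}F(z)-C\Lambda_j/\phi_k,\\
F\ge w_{k+1}\Big(c\phi_k\min_{Q_k}F-C\Lambda_j\Big)\quad\text{on }D\cap B_{k+1}.
\end{gather*}
Combining these with \eqref{eq:sum}, we obtain
\[
\min_{D\cap B_{k+2}}\frac Fw\ge
c\,\frac{\phi_{k+1}}{\rho_{k+1}^d\Lambda_{k+1}}\sum_{z\in B_{k+1}}F(z)-C(1+c)^{j-k}.
\]
The two choices of $F$ add up to $(\overline h-\underline h)w$. Adding the two inequalities
and using the last bound in \eqref{eq:sum}, we find
\[
\osc_{D\cap B_{k+2}}\frac hw\le(1-c)\osc_{D\cap B_j}\frac hw+C(1+c)^{j-k}.
\]
Iterate this with a large fixed value of $k-j$. It follows that for every $\varepsilon'>0$
there is $J=J(b,\varepsilon')$ such that the oscillation of $h/w$ on $D\cap B_{l+J}$ is at most
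$\varepsilon'$. We take $\delta=(b/2)^{J+1}$.

Part (a) is the case $R'=R$, $l=0$. For (b), choose $l$ with $\rho_l\le R<2\rho_l/b$. For a
small constant $c$, the function $h=c\Lambda_lw_{a,R}$ satisfies \eqref{eq:hyp}. By
\eqref{eq:sum}, $h/w$ is bounded below on $D\cap B_{l+1}$ by a positive constant. This proves (b).
\end{proof}

\section{Boundary limits for the stable process}

\begin{lemma}\label{lem:Z}
Let $U$ be regular, let $\xi\in\partial U$ be admissible and let $t>0$. There is a finite
measure $\pi_t$ on $U$ such that, for every $F\in C_0(U)$,
\begin{equation}\label{eq:Z}
\lim_{U\ni\zeta\to\xi}\frac{P_tF(\zeta)}{u(\zeta)}
=\lim_{r\to0}\frac{I_r(P_tF)}{1+I_r(u)}=\pi_t(F).
\end{equation}
\end{lemma}

\begin{proof}
Passing to the limit in \eqref{eq:surv} for $D_n=c_nU\cap\Z^d$, we get
\begin{equation}\label{eq:Pt1}
P_t1\le C_tu\quad\text{on }B(\xi,1/2).
\end{equation}
Both ratios in \eqref{eq:Z} are therefore bounded by $C_t\|F\|_\infty$. It is enough to show
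that the two limits exist and coincide for a dense set of $F$, since the Riesz theorem then
provides $\pi_t$. The resolvent has dense range in $C_0(U)$ and commutes with $P_t$. We may
thus replace $P_tF$ by
\[
h=\int_0^\infty e^{-s}P_sf\,ds,\qquad f\in C_0(U),\quad0\le f\le1/2 .
\]
(Green potentials are used for a similar purpose in \cite{BPW}.)

\emph{Case} (i). Take $D_n=c_nU\cap\Z^d$ and
\[
h_n(x)=\sum_{k\ge0}(1-1/n)^k\,\e\big[f\big((x+S(k))/c_n\big);\tau_x>k\big].
\]
Then $|h_n-\cP h_n|\le1$ on $D_n$, and $|h_n|\le n/2\le1/\phi(c_n)$ for large $n$. Apply
Proposition~\ref{prop:osc}(a) with $a=\xi c_n$ and $R=c_n$, and let $n\to\infty$. By
Lemma~\ref{lem:conv}, the oscillation of $h/u$ on $U\cap B(\xi,\delta)$ is at most
$\varepsilon$. So the first limit exists. Since $I_r(u)\to\infty$, the second limit exists and
has the same value.

\emph{Case} (ii). We use the following theorem of Juszczyszyn and Kwa\'snicki
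\cite[Theorem 3.1 and Example 3.9]{JK}, valid for strictly stable processes with a continuous
positive spectral density. Let $h_1,h_2\ge0$ be regular harmonic in $U\cap B(\xi,r')$, that is,
equal to their mean at the exit from this set. Let them vanish on $B(\xi,r')\setminus U$, but
not identically on $U$. Then
\[
\lim_{U\ni\zeta\to\xi}\frac{h_1(\zeta)}{h_2(\zeta)}
=\lim_{r\to0}\frac{I_r(h_1)}{I_r(h_2)}\in(0,\infty).
\]
Put $W=U\cap B(\xi,1)$. As suggested in \cite{JK}, we approximate $u$ by harmonic functions.
Let $u_M(\zeta)$ be the probability that $\zeta+Z$ is outside $B(\xi,M)$ at its exit time from
$W$, divided by $\nu(\{|z|\ge M\})$. By the L\'evy system formula, $u_M/u\to1$ uniformly on $W$
as $M\to\infty$. Also $I_r(u_M)=1+I_r(u_M1_W)$ for $r\le M$. Taking $h_2=u_M$ and letting
$M\to\infty$, we obtain
\[
\lim_{U\ni\zeta\to\xi}\frac{h_1(\zeta)}{u(\zeta)}=\lim_{r\to0}\frac{I_r(h_1)}{1+I_r(u)}.
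\]
By Dynkin's formula, $h=h_0+\cG_W(f-h)$, where $h_0\ge0$ is regular harmonic in $W$ and vanishes
outside $U$, and $\cG_W$ denotes the Green operator. The function $f-h$ is continuous and zero at
$\xi$. So it is a uniform limit of functions $k$ which vanish near $\xi$. The last display applies
to $h_0$ and to $\cG_Wk^\pm$, and $|\cG_W(f-h-k)|\le\|f-h-k\|_\infty u$. The claim follows.
\end{proof}

For $\xi\in U$ we put $\pi_t(F)=P_tF(\xi)/u(\xi)$.

\section{Probabilities of normal and small deviations: proof of Theorem~\ref{thm:local}}

\begin{proposition}\label{prop:transfer}
Assume \eqref{eq:set} and let $N/n\to t>0$. Put $u_n=n^{-1}w_{\xi c_n,c_n}(x_n)$ and
\[
\pi^{(n)}(F)=u_n^{-1}\,\e\big[F\big((x_n+S(N))/c_n\big);\tau_{x_n}>N\big].
\]
\begin{enumerate}
\item[(a)] The measures $\pi^{(n)}$ have bounded mass and are tight on $\R^d$, and
$\pi^{(n)}(F)\to\pi_t(F)$ for every $F\in C_0(U)$.
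\item[(b)] $\pr(\tau_{x_n}>N)/u_n\to A(t):=\pi_{t/2}(P_{t/2}1)$, and $A(t)>0$.
\item[(c)] If $\xi$ is accessible, then
$\lim_{\delta\to0}\limsup_{n\to\infty}w_{\xi c_n,\delta c_n}(x_n)/(nu_n)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\in U$ everything follows from Lemmas~\ref{lem:exit} and~\ref{lem:conv}, so let
$\xi\in\partial U$. We write $x=x_n$ and $\tau=\tau_{x_n}$.

The masses are bounded by \eqref{eq:surv}. To end at a distance $Mc_n$ from $\xi c_n$, the walk
must first leave $B(\xi c_n,c_n)$ alive. Either it lands at a distance at least $Mc_n/2$, or it
travels $Mc_n/2$ afterwards. By \eqref{eq:dynkin} and \eqref{eq:far}, the $\pi^{(n)}$-mass of these
events is at most $Cn\phi(Mc_n)$. This proves tightness.

Fix $F\in C_0(U)$ and $\kappa>0$. Put $\ell=\pi_t(F)$ and $H=P_tF-\ell u$. By Lemma~\ref{lem:Z}
there is $\varepsilon<1/2$ such that
\begin{equation}\label{eq:H}
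|H|\le\kappa u\ \text{ on }B(\xi,\varepsilon),\qquad
|I_\varepsilon(H)-\ell|\le\kappa\,(1+I_\varepsilon(u)).
\end{equation}
By strong continuity there is $\gamma<t/4$ such that
\begin{equation}\label{eq:time}
|P_sF-P_tF|\le\|P_{s-t/2}F-P_{t/2}F\|_\infty\,P_{t/2}1\le\kappa P_{t/2}1,
\qquad|s-t|\le2\gamma .
\end{equation}
For $\delta<\varepsilon/2$ let $\theta=\theta_x(\xi c_n,\delta c_n)$, and define
\[
v=n^{-1}\e[\tau\wedge\theta]\le u_n,\qquad
\mu(d\zeta)=\pr\big((x+S(\theta))/c_n\in d\zeta,\ \theta\le\tau\big).
\]
We write $o_\delta(1)$ for any quantity with $\lim_{\delta\to0}\limsup_{n\to\infty}|\cdot|=0$.

By \eqref{eq:dynkin}, $\mu(\R^d)\le C\delta^{-\alpha}v$ for large $n$. Hence a uniform error
$o(1)$ in a function integrated against $\mu$ costs only $o(v)$. In particular, the Markov
property and \eqref{eq:cb} give
\begin{equation}\label{eq:un}
u_n=v+\mu(u)+o(v).
\end{equation}
Next, the Markov property at time $\gamma n/2$ and Markov's inequality, used twice, give
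\[
\pr(\tau\wedge\theta>\gamma n)\le C\,\frac v\gamma\cdot\frac{\delta^\alpha}{\gamma}=o_\delta(1)\,v .
\]
On the event $\{\theta\le\gamma n,\ \theta\le\tau\}$ we apply the Markov property at $\theta$, the
uniform convergence in \eqref{eq:ca}, and \eqref{eq:time}. We obtain
\[
\big|u_n\pi^{(n)}(F)-\mu(P_tF)\big|\le\kappa\,\mu(P_{t/2}1)+o_\delta(1)\,v .
\]
Here $\mu(P_{t/2}1)\le Cu_n+o(v)$ by \eqref{eq:Pt1}, \eqref{eq:un} and \eqref{eq:far}. Subtracting
$\ell$ times \eqref{eq:un}, we get
\begin{equation}\label{eq:diff}
u_n\big|\pi^{(n)}(F)-\ell\big|\le|\mu(H)-\ell v|+C\kappa u_n+o_\delta(1)\,v .
\end{equation}

It remains to estimate $\mu(H)$. The functions $H$ and $u$ are bounded and uniformly continuous,
$n\pr(X/c_n\in\cdot)\to\nu$, and $\nu$ does not charge spheres. So \eqref{eq:exit} shows that, for
$h=H$ and for $h=u$,
\[
\int_{|\zeta-\xi|\ge\varepsilon}h\,d\mu=v\,\big(I_\varepsilon(h)+o_\delta(1)\big).
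\]
For $h=u$, together with \eqref{eq:un}, this gives
\begin{equation}\label{eq:acc}
u_n=v\,\big(1+I_\varepsilon(u)+o_\delta(1)\big)+\int_{B(\xi,\varepsilon)}u\,d\mu .
\end{equation}
For $h=H$, together with \eqref{eq:H} and \eqref{eq:acc}, it gives
\[
|\mu(H)-\ell v|\le\kappa\int_{B(\xi,\varepsilon)}u\,d\mu
+\kappa v\,(1+I_\varepsilon(u))+o_\delta(1)\,v
\le\kappa u_n+o_\delta(1)\,v .
\]
Insert this in \eqref{eq:diff}, and let $n\to\infty$, $\delta\to0$ and $\kappa\to0$ in this order.
This proves (a). Since \eqref{eq:acc} holds for every $\varepsilon<1/2$, it also proves (c).

For (b), apply the Markov property at time $\lfloor N/2\rfloor$. The probability of surviving the
remaining time converges locally uniformly to $P_{t/2}1$, which is continuous and vanishes outside
$U$. Thus (a) gives the convergence. To see that $A(t)>0$, take a closed ball
$B'\subset U$ and $r<1$ with $B'\cap B(\xi,r)=\emptyset$. By \eqref{eq:exit}, the full support of
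$\nu$ and the positivity of $P_t1$ on $B'$,
\[
\pr(\tau>N)\ge cn^{-1}w_{\xi c_n,rc_n}(x).
\]
On the other hand, $nu_n\le Cw_{\xi c_n,rc_n}(x)$ by Lemma~\ref{lem:exit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\hat u_n$, $\hat\pi_t$ and $\hat A$ be the objects of Proposition~\ref{prop:transfer} for the
walk $-S$ and the points $y_n,\eta$. With $k=\lfloor N/3\rfloor$,
\[
p_N(x_n,y_n)=\sum_{z,z'}p_k(x_n,z)\,p_{N-2k}(z,z')\,\hat p_k(y_n,z').
\]
By Lemma~\ref{lem:conv}, the middle factor multiplied by $c_n^d$ is bounded and converges locally
uniformly to $q_{t/3}$. This limit is continuous and vanishes outside $U\times U$. By
Proposition~\ref{prop:transfer}(a),
\[
\frac{c_n^d\,p_N(x_n,y_n)}{u_n\hat u_n}\to
\iint q_{t/3}(\zeta,\zeta')\,\pi_{t/3}(d\zeta)\,\hat\pi_{t/3}(d\zeta').
\]
The integral is positive, since $q_{t/3}>0$ on $U\times U$ and both measures are non-zero by
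Proposition~\ref{prop:transfer}(b). Dividing it by $A(1)\hat A(1)$ we obtain the stated asymptotics,
with a constant $\Psi$ which depends only on $Z,U,\xi,\eta,t$.

To identify $\Psi$, let $(\zeta_j,\zeta_j')\to(\xi,\eta)$ inside $U\times U$. By
Lemma~\ref{lem:conv} we can choose $n_j\uparrow\infty$ so fast that the ratio
\[
\frac{c_{n_j}^d\,p_{\lfloor tn_j\rfloor}(x,y)}{\pr(\tau_x>n_j)\pr(\hat\tau_y>n_j)},
\qquad x=\lfloor c_{n_j}\zeta_j\rfloor,\quad y=\lfloor c_{n_j}\zeta_j'\rfloor,
\]
differs by at most $1/j$ from the ratio in the definition of $\Psi_t$ at $(\zeta_j,\zeta_j')$. We
have just shown that the former tends to $\Psi$. So the latter does too.
\end{proof}

\section{Probabilities of large deviations: proof of Theorem~\ref{thm:ld}}

We first recall the bound for the free walk:
\begin{equation}\label{eq:free}
\pr(S(n)=z)\le Cng(|z|),\qquad n\ge1,\ z\ne0 .
\end{equation}
It is known, see \cite{Be,DW24}, and has a short proof. Let $r=|z|$. If $n\phi(r)\ge1$, then
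\eqref{eq:free} follows from \eqref{eq:llt}. Otherwise let $n\ge2$ and fix an integer $j$ with
$(j-1)\alpha>d$. By \eqref{eq:U}, the paths with a step of length at least $r/(4j)$ contribute at
most $Cng(r)$. On the remaining paths, one half of the walk moves by at least $r/2$. It must
therefore leave a ball of radius $r/(4j)$ around its current position $j$ times in succession. Apply
\eqref{eq:dynkin} to this half and \eqref{eq:llt} to the other one. The contribution is at most
$Cc_n^{-d}(n\phi(r))^j$, which is at most $Cng(r)$ by Potter's bounds.

Now let $r=|x-y|$ and $\rho=\min(c_N,r/8)$, so that $\phi(\rho)\asymp1/N$. Put
$w=w_{x,\rho}(x)$ and $\hat w=\hat w_{y,\rho}(y)$. Let $\mu$ be the exit measure \eqref{eq:exit} from
$B(x,\rho)$ for the walk started at $x$. Let $\hat\mu$ be the exit measure from $B(y,\rho)$ for the
reversed walk started at $y$. By \eqref{eq:dynkin}, \eqref{eq:exit} and \eqref{eq:U},
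\[
\sum_z\mu(z)\le Cw/N,\qquad\mu(z)\le Cg(r)w\quad\text{for }|z-x|\ge r/4,
\]
and similarly for $\hat\mu$. Decompose a path from $x$ to $y$ at its first exit from $B(x,\rho)$, and
at its last subsequent visit to the complement of $B(y,\rho)$ if there is one. With
$G^N(z)=\sum_{k\le N}\pr(S(k)=z)$ we get
\[
\sum_{k\le N}p_k(x,y)\le\sum_{z\in B(y,\rho)}\mu(z)\,G_{D\cap B(y,\rho)}(z,y)
+\sum_{z,z'}\mu(z)\,G^N(z'-z)\,\hat\mu(z').
\]
The first sum is at most $Cg(r)w\hat w$. In the second one, the terms with $|z-x|<r/4$ and
$|z'-y|<r/4$ have $G^N(z'-z)\le CN^2g(r)$ by \eqref{eq:free}. They contribute at most $Cg(r)w\hat w$.
Since $\sum_zG^N(z)=N+1$, the terms with $|z-x|\ge r/4$ contribute at most
$Cg(r)w\,(N+1)\,\hat w/N$. The terms with $|z'-y|\ge r/4$ are treated in the same way. Finally, by the
Markov property at time $N$ and Lemma~\ref{lem:exit},
\[
w\le\e[\tau_x\wedge N]+CN\pr(\tau_x>N)\le C\e[\tau_x\wedge N],
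\]
and likewise for $\hat w$. The theorem is proved.

\section{Asymptotics for the Green function}

\begin{proof}[Proof of Theorem~\ref{thm:green}(1)]
Write $\Gamma_n=\pr(\tau_{x_n}>n)\pr(\hat\tau_{y_n}>n)\,nc_n^{-d}$. Theorem~\ref{thm:local} holds for
every sequence with $N/n\to t$. The convergence there is therefore locally uniform in $t$, and for
$0<\varepsilon<M$,
\[
\Gamma_n^{-1}\sum_{\varepsilon n<N\le Mn}p_N(x_n,y_n)\to\int_\varepsilon^M\Psi_t(\xi,\eta)\,dt .
\]
For $M\ge3$, the bound \eqref{eq:three} with $k=n$ and Karamata's theorem give
\[
\limsup_{n\to\infty}\Gamma_n^{-1}\sum_{N>Mn}p_N(x_n,y_n)\le CM^{1-d/\alpha}.
\]
For the remaining terms let $\varepsilon$ be small and put $\delta=\varepsilon^{1/\alpha}$. By
\eqref{eq:dynkin}, $\e[\tau_{x_n}\wedge\varepsilon n]\le Cw_{\xi c_n,\delta c_n}(x_n)$ for large $n$.
We also have $g(|x_n-y_n|)\le C/(nc_n^d)$. Hence Theorem~\ref{thm:ld} and
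Proposition~\ref{prop:transfer}(b) yield, for large $n$,
\[
\Gamma_n^{-1}\sum_{N\le\varepsilon n}p_N(x_n,y_n)
\le C\,\frac{w_{\xi c_n,\delta c_n}(x_n)}{nu_n}\cdot
\frac{\hat w_{\eta c_n,\delta c_n}(y_n)}{n\hat u_n}.
\]
Both fractions are at most $1$, and by Proposition~\ref{prop:transfer}(c) one of them is
$o_\delta(1)$. Therefore
\[
G(x_n,y_n)/\Gamma_n\to\int_0^\infty\Psi_t(\xi,\eta)\,dt\in(0,\infty).
\]
For interior points this integral equals $\cG_U(\xi,\eta)/(\pr(T_\xi>1)\pr(\hat T_\eta>1))$. The
diagonal argument from the proof of Theorem~\ref{thm:local} identifies it with $\Phi_U(\xi,\eta)$ in
general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}(2)]
Here $\xi,\eta\in\partial U$. Fix $M'$ and let $z_j=\lfloor2^j(\eta-\xi)\rfloor$. Define a new step as
follows. It equals $X$ with probability $1/2$. For all large $j$ it equals each of $\pm z_j$ with
probability $M'g(|z_j|)$. Otherwise it equals $0$. The added atoms are symmetric, and their mass beyond
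distance $r$ is $O(g(r))=o(\phi(r))$. So the new walk satisfies our assumptions, including
\eqref{eq:U}, with the same limit $Z$. From now on all notation refers to this walk. We let $n$ run
along a subsequence on which $c_n=2^j$, and put $x_n=\lfloor c_n\xi\rfloor$ and $y_n=x_n+z_j$.

Let $D_n'=(c_nU\cap\Z^d)\cup\{x_n,y_n\}$, and let $w'$ be the function $w_{\xi c_n,c_n}$ for this set.
By \eqref{eq:cb}, for fixed $\delta>0$,
\[
\sum_{|z-x_n|\ge\delta c_n}p(z-x_n)\,w'(z)\to I_\delta(u)\le I_0(u)<\infty .
\]
Choose $\delta_n\to0$ so slowly that the sum with $\delta=\delta_n$ is eventually at most $I_0(u)+1$,
and that the analogous bound holds for the reversed walk at $y_n$. Let $D_n$ be obtained from $D_n'$ by
deleting all points of $B(x_n,\delta_nc_n)\cup B(y_n,\delta_nc_n)$ except $x_n$ and $y_n$. Then
$D_n/c_n\to U$, and conditioning on the first step gives $(1-p(0))\,nu_n\le I_0(u)+2$. The same argument
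applies to $\hat u_n$. By Proposition~\ref{prop:transfer}(b), $\Gamma_n\le C/(nc_n^d)$ for large $n$,
with $C$ independent of $M'$. On the other hand,
\[
G(x_n,y_n)\ge p(z_j)\ge cM'/(nc_n^d),
\]
with $c$ independent of $M'$. It remains to take $M'$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Take any sequence of domains $U_j$ with the given Lipschitz constant and of points $x_j,y_j$ with
$r_j=|x_j-y_j|\to\infty$. Pass to a subsequence such that $(y_j-x_j)/r_j\to\eta$ and, by the
Arzel\`a--Ascoli theorem, the sets $W_j=(U_j-x_j)/r_j$ converge to a set $W$. This set is either $\R^d$
or the region above a Lipschitz graph. So it is regular and thick everywhere. Theorem~\ref{thm:green},
with $c_n=r_j$ and the sets $r_jW_j\cap\Z^d$, gives
\[
G(x_j,y_j)\sim\pr(\tau_{x_j}>n)\,\pr(\hat\tau_{y_j}>n)\,nr_j^{-d}\,\Phi_W(0,\eta).
\]
Next apply Theorem~\ref{thm:green} to each fixed $W_j$ at the interior points $0$ and $(y_j-x_j)/r_j$,
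and choose a sufficiently fast diagonal sequence of scales. The resulting rescaled sets again converge
to $W$. Consequently, $\Phi_{W_j}(0,(y_j-x_j)/r_j)\to\Phi_W(0,\eta)$. By the scaling of $Z$, the left
side equals
\[
\frac{r_j^{d-\alpha}\,\cG_{U_j}(x_j,y_j)}{\pr(T_{x_j}>r_j^\alpha)\,\pr(\hat T_{y_j}>r_j^\alpha)}.
\]
Since the sequence was arbitrary, the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
For some $b$, the set $D$ is $b$-thick at $0$ on all scales. By Proposition~\ref{prop:osc}(b), the limit
\[
V(x)=\lim_{R\to\infty}w_{0,R}(x)/w_{0,R}(x_0)
\]
exists in $(0,\infty)$, and $w_{0,R}(x)\sim V(x)w_{0,R}(x_0)$ for $|x|=o(R)$. By \eqref{eq:two} and
\eqref{eq:growth}, $w_{0,R}(x)\to\infty$ for each $x\in D$. In the notation of the proof of
Proposition~\ref{prop:osc}, the bound \eqref{eq:sum} gives, for $x\in D\cap B_{j+1}$,
\[
\sum_{z\notin B_j}p(z-x)\,w(z)\le C\Lambda_j\le Cw(x)/w_j(x).
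\]
Here $w_j(x)\to\infty$ as $\rho_j\to\infty$. We may therefore divide the identity
$w_{0,R}-\cP w_{0,R}=1$ by $w_{0,R}(x_0)$ and let $R\to\infty$. This shows that $V$ is harmonic.

Proposition~\ref{prop:transfer}(b) with $\xi=0$ gives
$\pr(\tau_x>tn)\sim A(t)\,w_{0,c_n}(x)/n$ for $|x|=o(c_n)$. This proves the asymptotics of
$\pr(\tau_x>n)$. It also shows that the monotone sequence $\pr(\tau_{x_0}>n)$ is regularly varying, with
the index determined by $A$. The vertex is thick, and hence accessible. So the formula for $G$ follows
from Theorem~\ref{thm:green}(1) with $c_n=|y|$. The convergence of $G(x,y)/G(x_0,y)$ follows by passing
to subsequences on which $y/|y|$ converges.
\end{proof}

\end{document}
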